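\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

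\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Asymptotics to all orders for a transport model with a nonlocal Fisher-KPP boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete large time expansion of the front in the spatial Kermack-McKendrick model with age of infection. Faye, Roquejoffre and Zhang located this front at $c_*t-\frac{3}{2\alpha_*}\ln t$ up to a bounded error. We prove that this error has an asymptotic power series in $t^{-1/2}$ and $t^{-1}\ln t$, we compute the coefficients of these two terms, and we show that the solution converges to a single minimal wave. The kernels and the data need not be smooth or compactly supported. The proof applies to a class of convolution equations containing the classical Fisher-KPP equation, for which it establishes the expansion to all orders predicted by Graham.
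\end{abstract}

{\small {\bf Keywords:} Complete asymptotic expansion; transport problem; Fisher-KPP fronts; logarithmic delay.}

\section{Introduction and main results}

This paper describes, to every order as $t\to+\infty$, the front generated by
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\partial_t\varrho(t,i,x)+\partial_i\varrho(t,i,x)=0,&&t>0,\ i\in(0,i_\dagger),\ x\in\R,\\
&\varrho(t,0,x)=\S_0\Big(1-\exp\Big(-\int_0^{i_\dagger}\omega(i)\,\K*\varrho(t,i,x)\,\md i\Big)\Big),&&t>0,\ x\in\R,
\end{aligned}\right.
\end{equation}
with initial datum $\varrho_0$. The transport equation is understood along characteristics. This is the normalized form, used in \cite{FRZ1,FRZ2}, of the Kermack-McKendrick model with nonlocal contacts. The variable $i$ is the age of infection. If $\pi(i)$ is the probability of still being infected at age $i$ and $\tau(i)$ is the transmission rate, then $\omega=\tau\pi$, and $\pi\varrho$ is the cumulative density of infected individuals.

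The spreading speed and the traveling waves of such models go back to Diekmann \cite{D1,D2} and Thieme \cite{Th}. The most precise result known to us is that of Faye, Roquejoffre and Zhang \cite{FRZ2}. For regular, compactly supported kernels and data, they place the level sets at $c_*t-\frac3{2\alpha_*}\ln t+O(1)$. They expect that a precision $o(1)$ can be reached \cite[Remark 1.2]{FRZ2}.

We work under the following assumptions, which are implied by those of \cite{FRZ2}.
\begin{itemize}
\item[(i)] $0<i_\dagger\le+\infty$. The function $\omega\ge0$, extended by zero, is integrable, and $\mathscr R_0:=\S_0\int_0^\infty\omega>1$.
\item[(ii)] $\K$ is an even probability density, and $\int\K(y)e^{\alpha y}\md y<\infty$ for $\alpha$ in some interval $(0,\bar\alpha)$. The function $c(\alpha)>0$ defined by the dispersion relation
\[
\S_0\int_\R\K(y)e^{\alpha y}\md y\int_0^\infty\omega(i)e^{-\alpha c(\alpha)i}\md i=1
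\]
attains its minimum $c_*$ at some $\alpha_*\in(0,\bar\alpha)$.
\item[(iii)] $\varrho_0$ is Borel, $0\le\varrho_0(i,x)\le C_N(1+|x|)^{-N}e^{-\alpha_*|x|}$ for every $N$, and the function
\begin{equation}\label{hmodel}
h(t,x):=\int_t^\infty\omega(i)\,\K*\varrho_0(i-t,x)\,\md i
\end{equation}
is not zero almost everywhere (otherwise nobody gets infected).
\end{itemize}
Let $\rho^*\in(0,1)$ solve $\rho^*=1-e^{-\mathscr R_0\rho^*}$. The minimal wave of \eqref{model} is $\S_0\chi_*(x-c_*(t-i))$, where $\chi_*$ decreases from $\rho^*$ to $0$; see \cite{FRZ1}, or Proposition \ref{wave} below.

Let us review what is known for related equations. For $u_t=u_{xx}+u(1-u)$ with step-like data, the level sets are located at
\begin{equation}\label{classical}
2t-\frac32\ln t+\mathrm{const}-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\ln2)\frac{\ln t}t+O\Big(\frac1t\Big).
\end{equation}
The expansion up to $o(1)$ is due to Bramson \cite{Br}; see \cite{HNRR,NRR1} for PDE proofs. The term in $t^{-1/2}$ was predicted by Ebert and van Saarloos \cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik \cite{NRR2}. The term in $t^{-1}\ln t$ was predicted by Berestycki, Brunet and Derrida \cite{BBD1,BBD2} and proved by Graham \cite{G1}. Graham's theorem describes the solution up to $O(t^{-3/2+\eps})$, and he derived formally the shape of the expansion to all orders. For nonlocal models, the results known to us stop at $O(1)$, as in \cite{G2,BFRZ,Hu}, or at $o(1)$, as in \cite{Ai} for branching random walks and in \cite{Ro} for nonlocal diffusion.

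For $i_0\in[0,i_\dagger)$ and $m\in(0,\S_0\rho^*)$, set $E_m(t):=\sup\{x\,|\,\varrho(t,i_0,x)=m\}$. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(i)--(iii)}. There are real numbers $a_{j,k}$, $j,k\ge0$, such that, for every $N\ge0$,
\begin{equation}\label{expansion}
E_m(t)=c_*t-\frac3{2\alpha_*}\ln t+\sum_{j+2k\le N}a_{j,k}\,t^{-j/2}\Big(\frac{\ln t}t\Big)^k+o(t^{-N/2})\qquad\text{as }t\to+\infty.
\end{equation}
Here $a_{0,0}=x_\infty-c_*i_0+\chi_*^{-1}(m/\S_0)$, where $x_\infty$ is independent of $m$ and $i_0$. All the other coefficients with $j\le1$ are independent of $\varrho_0$, $m$ and $i_0$, and
\begin{equation}\label{coefs}
a_{1,0}=-3\sqrt{\frac{2\pi}{\alpha_*^5c''(\alpha_*)}},\qquad
a_{0,1}=\frac1{4\alpha_*^4c''(\alpha_*)}\Big(54-54\ln2+\frac{3\alpha_*c'''(\alpha_*)}{c''(\alpha_*)}\Big).
\end{equation}
\end{thm}

The value of $a_{1,0}$ is the one predicted in \cite{EvS}. To our knowledge, the formula for $a_{0,1}$ goes back, as a prediction, to \cite{BBD1}. We also obtain convergence to one wave on the whole half-line.

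\begin{thm}\label{conv}
Assume {\rm(i)--(iii)}, and set $\sigma(t):=c_*t-\frac3{2\alpha_*}\ln t+x_\infty+a_{1,0}t^{-1/2}+a_{0,1}t^{-1}\ln t$. Then
\[
\sup_{x\ge0}\big|\varrho(t,i,x)-\S_0\chi_*\big(x+c_*i-\sigma(t)\big)\big|\to0\qquad\text{as }t\to+\infty,
\]
uniformly for $i$ in bounded subsets of $[0,i_\dagger)$. If $i_\dagger<\infty$ and $\K\in W^{1,1}(\R)$ has compact support, as in \cite{FRZ2}, then this supremum is $O(1/t)$.
\end{thm}

Both theorems come from a result on the equation
\begin{equation}\label{DT}
w(t,x)=\int_{\{s<t\}}g\big(w(t-s,x-y)\big)\,J(\md s,\md y)+h(t,x),\qquad t>0,\ x\in\R,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(H1)] $J$ is a positive measure on $(0,\infty)\times\R$, of finite mass $\mathscr R_0$, with a nonzero absolutely continuous part. There are $\alpha_*>0$ and $c_*\in\R$ such that $D_c(\alpha):=\int e^{\alpha(y-cs)}J(\md s,\md y)-1$ is finite for $(\alpha,c)$ near $(\alpha_*,c_*)$, and $D_{c_*}(\alpha_*)=\partial_\alpha D_{c_*}(\alpha_*)=0$.
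\item[(H2)] $g\in C^\infty([0,\infty))$ is bounded and concave, $g(0)=0$, $g'(0)=1$, and $0<g'<1$ on $(0,\infty)$.
\item[(H3)] $h\ge0$ is bounded, Borel, not a.e.\ zero, and $e^{\alpha_*(x-c_*t)}h(t,x)\le C_N(1+t+|x|)^{-N}$ for every $N$.
\end{itemize}
The relation $D_{c(\alpha)}(\alpha)=0$ defines $c(\alpha)$ near $\alpha_*$, with $c'(\alpha_*)=0<c''(\alpha_*)$. Jensen's inequality gives $\mathscr R_0>1$. Hence $\mathscr R_0g(w)=w$ has a unique positive root $w_*$, and $\mathscr R_0g'(w_*)<1$. We denote by $\phi$ the profile of the wave of speed $c_*$ given by Proposition \ref{wave}.

\begin{thm}\label{general}
Assume {\rm(H1)--(H3)}. Let $w$ be the bounded nonnegative solution of \eqref{DT}, and let $m\in(0,w_*)$. Then $X_m(t):=\sup\{x\,|\,w(t,x)\ge m\}$ has an expansion of the form \eqref{expansion}, with $a_{0,0}=x_\infty+\phi^{-1}(m)$ and $x_\infty$ independent of $m$. The other coefficients with $j\le1$ depend only on $J$ and $g$, and \eqref{coefs} holds. Moreover, there are smooth functions $\psi_{j,k}$ such that, for all $N$ and $R$, uniformly in $x\ge-R$,
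\begin{equation}\label{profile}
w(t,X_m(t)+x)=\phi\big(\phi^{-1}(m)+x\big)+\frac1t\sum_{j+2k\le N}\psi_{j,k}(x)\,t^{-j/2}\Big(\frac{\ln t}t\Big)^k+o(t^{-1-N/2}).
\end{equation}
\end{thm}

\begin{cor}\label{kpp}
Let $f\in C^\infty([0,1])$ satisfy $f(0)=f(1)=0$ and $f''<0$. Let $\mathcal Du$ be $u_{xx}$, or $\K*u-u$ with $\K$ an even, compactly supported probability density. Write $\mathcal De^{\alpha x}=\Theta(\alpha)e^{\alpha x}$, and let $\alpha_*>0$ minimize $c(\alpha)=(\Theta(\alpha)+f'(0))/\alpha$. Suppose that $0\le u_0\le1$ is not a.e.\ zero and that $u_0(x)=O(x^{-N}e^{-\alpha_*x})$ as $x\to+\infty$ for every $N$. Then the solution of $u_t=\mathcal Du+f(u)$ with datum $u_0$ satisfies the conclusions of Theorem \ref{general}, with $w_*=1$.
\end{cor}

For $u_t=u_{xx}+u(1-u)$, this continues \eqref{classical} to all orders. It proves the expansions of the position and of the profile predicted in \cite[Sections 1 and 5]{G1}, including the universality of the highest power of $\ln t$ at each order.

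The proof has two parts. We construct approximate solutions to any order by matching an expansion near the front with an expansion in the diffusive zone, as in \cite{EvS,NRR2,G1}. They contain one free parameter for each self-similar mode of the Dirichlet heat equation on a half-line, whose role in KPP fronts was identified in \cite{HNRR}. We then show that the parameters can be fitted to the true solution, one after the other.

The main new ingredient is Proposition \ref{linear}, which performs this second step. It says that the difference of two approximate solutions is, to leading order, one of the Dirichlet modes. As in \cite{BBD2}, we regard the nonlinearity as a source concentrated at the front. On the diffusive scale this source is almost even, so it nearly disappears from the equation for the odd part of the difference. Odd reflections were applied to the initial data of the linearized equation in \cite{Ro,BFRZ,FRZ2}; here they are applied to the nonlinear solution. The results of \cite{FRZ2} are not used.

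\begin{rmk}
We do not claim that the series converge. Universality stops at $j=1$: restarting the solution at time $s$ changes $a_{2,0}$ by $-3s/(2\alpha_*)$. Data of size $x^{-p}e^{-\alpha_*x}$, which we exclude, are expected to produce other terms \cite{BBD1}.
\end{rmk}

\noindent{\bf Organization of the paper.} Section \ref{sec2} introduces the moving frame and two rough bounds. Section \ref{sec3} contains the linear estimate. Section \ref{sec4} describes the operators to be inverted near the front and in the diffusive zone, and Section \ref{sec5} builds the approximate solutions. The results above are proved in Section \ref{sec6}. The Appendix deals with the wave. The constants $C,c>0$ may vary from line to line, and $\N=\{0,1,\dots\}$.

\section{Framework and a priori bounds}\label{sec2}

We assume (H1)--(H3). We extend $w$ and $h$ by zero for $t\le0$, so that \eqref{DT} reads $w=J*g(w)+h$ on $\R^2$. We set $g(s)=s$ for $s<0$; then $g$ is increasing and $1$-Lipschitz on $\R$.

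For $p$ large, $\int e^{-ps}J(\md s,\md y)<1$, so convolution with $J$ is a contraction for the norm $\sup e^{-pt}|\cdot|$. Therefore \eqref{DT} has a unique bounded nonnegative solution. It is the limit of the iterates starting from $0$, and it is nondecreasing in $h$. For the same reason,
\begin{equation}\label{mp}
\text{if $u\ge0$ is bounded, vanishes for $t\le t_1$, and $u\le J*u$, then $u=0$.}
\end{equation}

We write $A\prec B$ if, for every $\eps>0$, $|A|\le t^\eps B$ for large $t$, uniformly in the other variables. A quantity is \emph{negligible} if it is $O(t^{-N})$ for every $N$.

\subsubsection*{The equation in the moving frame}

After the change of variables
\begin{equation}\label{scaling}
x'=\alpha_*x,\qquad t'=\tfrac12\alpha_*^3c''(\alpha_*)\,t,
\end{equation}
we have $\alpha_*=1$ and $c''(1)=2$. We keep this normalization until Theorem \ref{general} is proved.

Let $\mu$ be the image of $e^{y-c_*s}J$ under $(s,y)\mapsto(s,y-c_*s)$. By (H1), it is the law of a random pair $(T,Y)$ with $T>0$, $\E Y=0$ and $\E e^{-Y}=\mathscr R_0$. Near $\xi=0$, the equation $\E e^{-\lambda T-\xi Y}=1$ is solved by
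\begin{equation}\label{lambda}
\lambda(\xi)=(1-\xi)\big(c(1-\xi)-c_*\big)=\xi^2+\sum_{n\ge3}\lambda_n\xi^n,\qquad\lambda_3=-1-\tfrac16c'''(1).
\end{equation}
Differentiating this equation twice gives $\E Y^2=2\bar T$, where $\bar T:=\E T$.

We fix $\delta\in(0,1/4)$ with two properties. First, $\E e^{4\delta(T+|Y|)}<\infty$. Second, in the strip $|\mathrm{Re}\,\xi|\le\delta$, the function $1-\E e^{-\xi Y}$ vanishes only at its double zero $\xi=0$ and stays away from zero at infinity. This is possible because the law of $Y$ has an absolutely continuous part.

Set $z=x-c_*t$, $v(t,z)=e^zw(t,x)$ and $h_1(t,z)=e^zh(t,x)$. Then
\begin{equation}\label{veq}
v=\mu*G(v)+h_1,\qquad G(v)=G(z,v):=e^zg(e^{-z}v),
\end{equation}
and $h_1\le C_N(1+t+|z|)^{-N}$. The map $G(z,\cdot)$ is increasing and $1$-Lipschitz, and $\cN(v):=v-G(v)$ satisfies
\begin{equation}\label{Nbound}
0\le\cN(v)\le Ce^{-z}v^2.
\end{equation}
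Let $(T_n,Y_n)$ be the random walk started at the origin whose steps have law $\mu$.

\begin{lem}\label{rw}
For $n\ge1$, $a\ge1$, $z\in\R$ and $\mathbf e\in\R^2$ with $|\mathbf e|\le a$,
\begin{gather}
\PP\big(|T_n-n\bar T|+|Y_n|\ge a\big)\le Ce^{-c\min(a,a^2/n)},\qquad\PP\big(\max_{k\le n}Y_k\le a\big)\le\frac{Ca}{\sqrt n},\label{rw1}\\
\PP(|Y_n-z|\le a)+\|\mu^{*n}-\mu^{*n}(\cdot+\mathbf e)\|_{TV}\le\frac{Ca}{\sqrt n}.\label{rw2}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{rw1} are Bernstein's inequality and the gambler's ruin estimate for centered walks of finite variance \cite[Section 5.1]{LL}. For \eqref{rw2} we use a classical splitting. The measure $\mu$ dominates a nonzero bounded integrable density, whose convolution square is continuous. Hence $\mu*\mu\ge c\,\mathcal U$, where $\mathcal U$ is the uniform law on a square with sides parallel to the axes. By the binomial formula, $\mu^{*n}$ is, up to a mass $Ce^{-cn}$, a mixture of translates of measures $\mathcal U^{*k}$ with $k\ge cn$. Each $\mathcal U^{*k}$ is the product of two unimodal densities bounded by $C/\sqrt k$. Both estimates follow.
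\end{proof}

\subsubsection*{Rough upper and lower bounds}

\begin{lem}\label{upper}
We have $v\le Ce^z$ and, for every $N$, $v(t,z)\le C_N(1+t)\big(1+|z|/\sqrt{1+t}\big)^{-N}$.
\end{lem}

\begin{proof}
The first bound holds because $w$ is bounded. Next, $v\le\sum_{n\ge0}\mu^{*n}*h_1$. For some $\xi_0>0$ and all $|\xi|\le\xi_0$,
\[
\E e^{\xi Y-2\xi^2T}=1-\bar T\xi^2+O(|\xi|^3)\le1-c\xi^2.
\]
For $l\in\Z$, the indicator $I_l$ of $\R_+\times[l,l+1]$ is at most $Ce^{2\xi^2t-\xi(z-l)}$. Therefore $\sum_n\mu^{*n}*I_l\le C\xi^{-2}e^{2\xi^2t-\xi(z-l)}$. With $\xi=\pm\xi_0/\sqrt{1+t}$, the bound becomes $C(1+t)e^{-\xi_0|z-l|/\sqrt{1+t}}$. We sum over $l$, using $h_1\le C_N\sum_l(1+|l|)^{-N-2}I_l$.
\end{proof}

Let $\varphi_j$, $j\in\N$, be the multiple of $(\md/\md\eta)^{2j+1}e^{-\eta^2/4}$ such that $\varphi_j'(0)=1$. Thus $\varphi_0=\eta e^{-\eta^2/4}$ and $\varphi_1=(\eta-\eta^3/6)e^{-\eta^2/4}$. We set
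\[
\cL:=-\partial_\eta^2-\frac\eta2\partial_\eta-1,\qquad\Phi_j(t,z):=t^{-1-j}\varphi_j(z/\sqrt t)\,\mathbf 1_{\{z>0\}},
\]
and note that $\cL\varphi_j=j\varphi_j$.

\begin{lem}\label{lower}
We have $\liminf_{t\to\infty}t\sup_zv(t,z)>0$.
\end{lem}

\begin{proof}
{\bf Step 1: a subsolution.} Let $\Psi(\eta)=(1+\eta^2)^{-2}$. The ratio $(\cL-\frac14)\Psi/\Psi$ equals $11/4$ at $0$ and tends to $3/4$ at infinity. We can thus fix $M>0$ such that $\frac M4\varphi_0+(\cL-\frac14)\Psi\ge\frac12\Psi$ on $\R_+$. With $\eta=z/\sqrt t$, define
\[
\underline v(t,z)=t^{-1}\big[(1+Mt^{-1/4})\varphi_0(\eta)-t^{-1/4}\Psi(\eta)\big],\qquad z\in\R.
\]
For large $t$, $\underline v>0$ forces $ct^{-1/4}\le\eta\le C\sqrt{\ln t}$. At such points,
\[
(\partial_t-\partial_z^2)\underline v=-t^{-9/4}\big[\tfrac M4\varphi_0+(\cL-\tfrac14)\Psi\big]\le-ct^{-9/4}(\ln t)^{-2}.
\]
Let $\Omega=\{T+|Y|\le(\ln t)^2\}$. At the same points, Taylor's formula gives
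\[
\E\big[\underline v(t-T,z-Y);\Omega\big]=\underline v-\bar T(\partial_t-\partial_z^2)\underline v+O(t^{-5/2})\ge\underline v+t^{-3}.
\]
On $\Omega$ we have $z-Y\ge ct^{1/4}$. By \eqref{Nbound}, $\eps^{-1}\cN(\eps\underline v_+)$ is then negligible at $(t-T,z-Y)$, uniformly in $\eps\in(0,1]$. Hence there is $t_1$, independent of $\eps$, such that $\underline w(t,x):=\eps e^{-z}\underline v_+(t,z)\mathbf 1_{\{t\ge t_1/2\}}$ satisfies $\underline w\le J*g(\underline w)$ for $t\ge t_1$. The restriction of $\underline w$ to $\{t\le t_1\}$ has compact support.

{\bf Step 2: comparison.} Since $w$ is bounded, $w\ge c\,J*w$; also $w\ge h$. As in Lemma \ref{rw}, each of $J*h$ and $J*J$ dominates a positive multiple of the indicator of a square. So $w\ge c^nJ^{*n}*h$ has a positive infimum on some arbitrarily large squares. We can therefore choose $(s_0,y_0)$ and $\eps$ such that $\underline w\le w(\cdot+s_0,\cdot+y_0)$ for $t\le t_1$. Applying \eqref{mp} to the positive part of the difference, we get this inequality for all $t$. Evaluating it at $\eta=1$ proves the lemma.
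\end{proof}

\section{Dirichlet asymptotics for the linearized equation}\label{sec3}

The next result will be applied to the difference $d$ between $v$ and an approximate solution of \eqref{veq}. The function $f$ will be the difference of the nonlinear terms.

\begin{prop}\label{linear}
Let $d,f,r$ be Borel functions on $\R^2$, vanishing for $t\le0$, such that
\begin{equation}\label{deq}
d=\mu*(d-f)+r,\qquad|d-f|\le|d|.
\end{equation}
Suppose that, for some $C_0$ and every $N$,
\begin{equation}\label{apriori}
|d|\le C_N(1+t)^{C_0}\min\Big(e^{z/2},\big(1+|z|/\sqrt{1+t}\big)^{-N}\Big),\qquad|f|\le C(1+t)^{C_0}e^{-|z|/2}.
\end{equation}
Let $j\in\N$ and assume that $r\prec t^{-j-3}$. If $j\ge1$, assume also that $d\prec t^{-j-1/20}$. Then there is $q\in\R$ such that
\[
d-q\Phi_j\prec t^{-j-1-1/20}.
\]
\end{prop}

\begin{proof}
Suppose that $d\prec t^{-\theta}$, where $\theta\in\frac1{20}\Z$ and $\theta\le j+1$. Then $r\prec t^{-\theta-2}$. Set $\theta'=\theta+\frac1{20}$. We shall prove that
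\begin{equation}\label{gain}
d\prec t^{-\theta'}\quad\text{if }\theta-1\notin\N,\qquad d-q\Phi_{\theta-1}\prec t^{-\theta'}\ \text{ for some $q$}\quad\text{if }\theta-1\in\N.
\end{equation}
The proposition follows from finitely many applications of \eqref{gain}; when $j=0$, one starts from \eqref{apriori}.

Let $L=(\ln t)^2$ and $n_t=\lfloor t/(4\bar T)\rfloor$. The event $\{T_{n_t}>t/2\}$ has probability $O(e^{-ct})$, and $d,f,r$ grow at most polynomially in $t$. This event therefore contributes a negligible amount to the expectations below.

\smallskip\noindent{\bf Step 1: smallness near the front.} By \eqref{deq}, $|d|\le\mu*|d|+|r|$. Hence
\[
|d|(t-T_k,z-Y_k)+\sum_{l<k}|r|(t-T_l,z-Y_l)
\]
is a submartingale. Let $z\le L$. We stop it when $z-Y_k\le-L$, or at time $n_t$ if this has not happened. In the first case, the stopped value of $d$ is negligible by \eqref{apriori}. The second case has probability at most $CL/\sqrt t$ by \eqref{rw1}. The sum is $\prec t^{-\theta-1}$. Since $|f|\le2|d|$, and $f$ is negligible for $|z|\ge L$, we obtain
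\begin{equation}\label{boundary}
d\prec t^{-\theta-1/2}\quad\text{for }z\le L,\qquad f\prec t^{-\theta-1/2}\quad\text{for }z\in\R.
\end{equation}

\noindent{\bf Step 2: oscillation.} Iterating \eqref{deq} gives
\[
d=\mu^{*n}*d-\sum_{k=1}^n\mu^{*k}*f+\sum_{k=0}^{n-1}\mu^{*k}*r.
\]
By \eqref{boundary} and \eqref{rw2} with $a=L$, we have $\mu^{*k}*f\prec t^{-\theta-1/2}k^{-1/2}$ for $1\le k\le n_t$. Therefore
\begin{equation}\label{mean}
d-\mu^{*n}*d\prec t^{-\theta}\sqrt{n/t},\qquad0\le n\le n_t.
\end{equation}
Take $n=\lfloor t^{9/10}\rfloor$. Combining \eqref{mean} with the total variation bound in \eqref{rw2}, we find
\begin{equation}\label{osc0}
d\big((t,z)+\mathbf e\big)-d(t,z)\prec t^{-\theta'},\qquad|\mathbf e|\le4Lt^{2/5}.
\end{equation}
Now let $0\le s\le t^{4/5}$ and take $n=\lfloor s/\bar T\rfloor$ in \eqref{mean}. By \eqref{rw1}, $(T_n,Y_n)$ lies within $Lt^{2/5}$ of $(s,0)$, except with negligible probability. Using \eqref{osc0} around the point $(t-s,z-y)$, we conclude that
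\begin{equation}\label{osc}
d(t,z)-d(t-s,z-y)\prec t^{-\theta'},\qquad0\le s\le t^{4/5},\quad|y|\le t^{2/5}.
\end{equation}

\noindent{\bf Step 3: the odd part nearly solves the heat equation.} Take $\sm\in C_c^\infty((0,1)\times(-1,1))$, even in its second variable and of integral $1$. Let $\sm_R(s,y)=R^{-3}\sm(s/R^2,y/R)$, and define $\bar d(t,z)=(\sm_R*d)(t,z)$ with $R=R(t)=t^{2/5}$. By \eqref{osc}, $\bar d-d\prec t^{-\theta'}$. Moreover,
\[
(\partial_t-\partial_z^2)\bar d=\big((\partial_s-\partial_y^2)\sm_R\big)*d+R'(t)\,(\partial_R\sm_R)*d.
\]
The kernel $R'\partial_R\sm_R$ has integral zero and $L^1$ norm $O(1/t)$. By \eqref{osc}, the last term is $\prec t^{-\theta'-1}$.

Since $\E Y=0$ and $\E Y^2=2\bar T$, Taylor's formula yields
\[
\bar T(\partial_s-\partial_y^2)\sm_R=\sm_R-\mu*\sm_R+k_R,\qquad\|k_R\|_{L^1}\le CR^{-3}.
\]
The kernel $k_R$ vanishes for $s<0$ and has negligible mass in $\{s>t/2\}$. Hence $k_R*d\prec t^{-\theta-6/5}$. By \eqref{deq},
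\[
(\sm_R-\mu*\sm_R)*d=\sm_R*r-\sm_R*f_1,\qquad f_1:=\mu*f.
\]
We have $f_1\prec t^{-\theta-1/2}$ and $|f_1|\le C(1+t)^{C_0}e^{-\delta|z|}$. As $\sm_R$ is even in $y$ and $|\partial_y\sm_R|\le CR^{-4}$,
\[
\big|\sm_R*f_1(t,z)-\sm_R*f_1(t,-z)\big|\le CR^{-4}\int_0^{R^2}\!\!\int_\R|y|\,|f_1(t-s,y)|\,\md y\,\md s\prec t^{-\theta-13/10}.
\]
Let $U(t,z)=\bar d(t,z)-\bar d(t,-z)$, multiplied by a smooth cut-off in time equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. The estimates above and \eqref{boundary} give
\begin{equation}\label{Ueq}
F:=(\partial_t-\partial_z^2)U\prec t^{-\theta'-1},\qquad U\prec t^{-\theta},\qquad d-U\mathbf 1_{\{z>0\}}\prec t^{-\theta'}.
\end{equation}

\noindent{\bf Step 4: extraction of a mode.} The function $F$ inherits from $d$ the bound $C_Nt^{C_0}(1+|z|/\sqrt t)^{-N}$. Splitting the integral at $|y|=t^{1/2+\eps}$, we get for every $n$
\begin{equation}\label{moments}
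\int_\R|F(t,y)|\,(\sqrt t+|y|)^n\,\md y\prec t^{(n+1)/2-\theta'-1}.
\end{equation}
Let $\mathscr G$ be the heat kernel, so that $U=\mathscr G*F$. In this convolution, the times $s\ge t/2$ contribute $\prec t^{-\theta'}$. Let $N$ be the least element of $\N$ with $(N+1)/2\ge\theta'$. For $s\le t/2$, Taylor's formula gives, uniformly in $y$ and $z$,
\[
\mathscr G(t-s,z-y)=\sum_{n<N}\partial_z^n\mathscr G(t,z)\,Q_n(s,y)+O\big(t^{-(N+1)/2}(\sqrt s+|y|)^N\big),\qquad Q_n=\sum_{2a+b=n}\frac{(-s)^a(-y)^b}{a!\,b!}.
\]
By \eqref{moments}, the remainder contributes $\prec t^{-\theta'}$. For $n<N$, the integral $A_n=\int_1^\infty\!\int_\R FQ_n\,\md y\,\md s$ converges, and its part over $\{s>t/2\}$ is $\prec t^{(n+1)/2-\theta'}$. Thus
\[
U-\sum_{n<N}A_n\,\partial_z^n\mathscr G\prec t^{-\theta'}.
\]
Since $F$ is odd in $y$, $A_n=0$ for even $n$. Since $U\prec t^{-\theta}$, $A_n=0$ when $(n+1)/2<\theta$. A remaining term has $n=2l+1$ with $\theta\le l+1<\theta'$, which forces $\theta=l+1$. As $\mathbf 1_{\{z>0\}}\partial_z^{2l+1}\mathscr G$ is a multiple of $\Phi_l$, \eqref{gain} follows from \eqref{Ueq}.
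\end{proof}

\section{The linear problems at the front and in the diffusive zone}\label{sec4}

\subsubsection*{At the front}

Let $\cE$ be the space of smooth functions on $\R$ whose derivatives of all orders $n\ge0$ are $O(e^{\theta\zeta})$ on $\R$ for every $\theta\in(-\delta,1)$. If this is required only for $\theta\in(0,1)$, we call the function \emph{tempered}. Fix a smooth function $\sH$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
\cA:=\sH\,\R[\zeta]\oplus\cE,\qquad\Pi(\sH p+B):=p,\qquad P_aU(\zeta):=\E\big[T^aU(\zeta-Y)\big]\quad(a\in\N).
\]
The elements of $\cA$ are tempered.

By H\"older's inequality, $\E[T^ae^{-\theta Y}]<\infty$ for $\theta\in[-\delta,1)$. So $P_a$ preserves $\cE$ and the class of tempered functions. For a polynomial $p$, the function $P_a(\sH p)-\sH P_ap$ is tempered. On $[1,\infty)$ it equals $-P_a((1-\sH)p)$, which is $O(e^{-\delta\zeta})$ with all its derivatives. Consequently,
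\begin{equation}\label{commute}
\text{$P_a$ and $\partial_\zeta$ preserve $\cA$ and commute with $\Pi$.}
\end{equation}
Suppose that $0\le\phi\le w_*$ and that $e^\zeta\phi$ is tempered. If $U_1,\dots,U_n$ are tempered, $n\ge2$ and $k\in C^\infty([0,w_*])$, then
\begin{equation}\label{product}
e^{(1-n)\zeta}\,k(\phi)\,U_1\cdots U_n\in\cE.
\end{equation}
Indeed, this function is $O(e^{\theta\zeta})$ for all $\theta\in(1-n,1)$, and its derivative is a sum of functions of the same form. In particular, $\cN(e^\zeta\phi)\in\cE$, and $(1-g'(\phi))U\in\cE$ for every tempered $U$.

\begin{prop}\label{wave}
There is a smooth function $\phi$, with $\phi'<0$, $\phi(-\infty)=w_*$ and $\phi(+\infty)=0$, such that $V_0:=e^\zeta\phi$ satisfies
\[
V_0=P_0G(V_0),\qquad V_0\in\cA,\qquad\Pi V_0=A\zeta\quad\text{for some }A>0.
\]
The operator $\cM U:=U-P_0(g'(\phi)U)$ is a bijection from $\R\sH\oplus\cE$ onto $\cE$. Its kernel in $\cA$ is spanned by $e^\zeta\phi'$.
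\end{prop}

The first identity says that $\phi(x-c_*t)$ solves $w=J*g(w)$ on $\R^2$. The proof is given in the Appendix.

\subsubsection*{In the diffusive zone}

Let $\cF$ be the space of functions $F\in C^\infty([0,\infty))$ such that $e^{\eta^2/8}F$ and all its derivatives decrease faster than any power. We equip it with the scalar product of $L^2(\R_+,e^{\eta^2/4}\md\eta)$, and set $\cF_0=\{F\in\cF\,|\,F(0)=0\}$.

\begin{lem}\label{oscillator}
If $\gamma\notin\N$, then $\cL-\gamma:\cF_0\to\cF$ is a bijection. If $j\in\N$, then $\cL-j$ is a bijection from $\cF_0\cap\varphi_j^\perp$ onto $\cF\cap\varphi_j^\perp$.
\end{lem}

\begin{proof}
We have $e^{\eta^2/8}\cL e^{-\eta^2/8}=-\partial_\eta^2+\eta^2/16-3/4$. With the Dirichlet condition on $\R_+$, this harmonic oscillator is self-adjoint with compact resolvent. Its eigenvalues are the integers $j\in\N$, with eigenfunctions $e^{\eta^2/8}\varphi_j$. This gives the assertions in $L^2$. The solutions are smooth on $[0,\infty)$, since they solve an ordinary differential equation. After a cut-off near $0$, they are $L^2$ solutions on $\R$ with a Schwartz right-hand side, hence Schwartz functions.
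\end{proof}

\section{Construction of the approximate solutions}\label{sec5}

\subsection{The formal solution}

From now on,
\[
\zeta=z+\tfrac32\ln t,\qquad\eta=\zeta/\sqrt t,\qquad\ell=\ln t.
\]
If $v(t,z)=t^{-3/2}V(t,\zeta)$, then $G(z,v)=t^{-3/2}G(\zeta,V)$. The derivatives $\partial_t$ and $\partial_z$ of $v$ correspond to the commuting operators
\[
\cT:=\partial_t+\frac3{2t}(\partial_\zeta-1)\qquad\text{and}\qquad\partial_\zeta
\]
acting on $V$. We use an \emph{outer} and an \emph{inner} formal series,
\[
\mathbf F=\sum_{k\ge0}t^{(1-k)/2}F_k(\eta),\qquad\mathbf V=\sum_{k\ge0}t^{-k/2}V_k(\zeta).
\]
Their coefficients are polynomials in $\ell$ and in parameters $q_1,q_2,\dots$ We give $\ell$ the degree $1$ and $q_j$ the degree $j$. Let $\cR_k$ be the space of real polynomials in these variables of degree at most $k/2$.

By Taylor's formula, convolution with $\mu$ corresponds to the formal operator
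\[
\cP=\sum_{a,b}\frac{(-1)^{a+b}}{a!\,b!}\E[T^aY^b]\,\cT^a\partial_\zeta^b\ \text{ on outer series},\qquad
\cP=\sum_a\frac{(-1)^a}{a!}P_a\cT^a\ \text{ on inner series}.
\]
Only finitely many terms contribute to each power of $t$. The two expressions agree on inner series whose coefficients are polynomials in $\zeta$.

The power series $1-\E e^{-pT-\xi Y}$ is divisible by $p-\lambda(\xi)$. Hence, on outer series,
\begin{equation}\label{factor}
1-\cP=Q(\cT,\partial_\zeta)\big(\cT-\lambda(\partial_\zeta)\big)
\end{equation}
for some power series $Q$. We require $(\cT-\lambda(\partial_\zeta))\mathbf F=0$. The coefficient of $t^{-(k+1)/2}$ in this equation is
\begin{equation}\label{outer}
\Big(\partial_\ell+\cL-\frac k2\Big)F_k=-\frac32F_{k-1}'+\sum_{n=3}^{k+2}\lambda_nF_{k+2-n}^{(n)},\qquad F_{-1}:=0.
\end{equation}
We also require
\begin{equation}\label{inner}
\mathbf V=\cP\big(\mathbf V-\cN(\mathbf V)\big),
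\end{equation}
where $\cN$ is expanded around $V_0=e^\zeta\phi$. Finally, the Taylor expansion of $\mathbf F$ at $\eta=0$ must equal $\Pi\mathbf V$:
\begin{equation}\label{match}
\Pi V_k=F_{k+1}(0)+p_k,\qquad p_k(\zeta):=\sum_{n=1}^{k+1}F_{k+1-n}^{(n)}(0)\frac{\zeta^n}{n!}.
\end{equation}

\begin{prop}\label{formal}
There are $F_k\in\cF\otimes\cR_k$ and $V_k\in\cA\otimes\cR_k$, depending only on $J$ and $g$, which satisfy \eqref{outer}--\eqref{match}, with $F_0=A\varphi_0$ and $V_0=e^\zeta\phi$. For $j\ge1$, $F_{2j}-q_j\varphi_j$ does not depend on $q_j$.
\end{prop}

\begin{proof}
The functions $F_0$ and $V_0$ solve the equations of order zero, and \eqref{match} then prescribes $F_1(0)=0$. We construct $F_1,V_1,F_2,V_2,\dots$ in this order.

\smallskip\noindent{\bf Step 1: construction of $F_k$.} The right-hand side of \eqref{outer} lies in $\cF\otimes\cR_{k-1}$, and $F_k(0)\in\cR_{k-1}$ is prescribed. Subtracting $F_k(0)e^{-\eta^2/4}$, we may take this boundary value to be zero. The operator $\partial_\ell$ is nilpotent on $\cR_{k-1}$. If $k$ is odd, Lemma \ref{oscillator} and a finite Neumann series therefore give a solution in $\cF_0\otimes\cR_{k-1}$. If $k=2j$, they give the component orthogonal to $\varphi_j$. The component along $\varphi_j$ is obtained by integrating in $\ell$ from $0$, which raises the degree to at most $j$. We then add $q_j\varphi_j$.

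\smallskip\noindent{\bf Step 2: construction of $V_k$.} The coefficient of $t^{-k/2}$ in \eqref{inner} reads $\cM V_k=S_k$, where $S_k$ is built from $V_0,\dots,V_{k-1}$. By \eqref{commute} and \eqref{product}, $S_k\in\cA\otimes\cR_k$, and all the terms coming from $\cN$ lie in $\cE\otimes\cR_k$. Hence $\Pi S_k$ is the coefficient of $t^{-k/2}$ in $\cP\sum_{l<k}t^{-l/2}\Pi V_l$.

Let $\mathbf F^k=\sum_{l\le k}t^{(1-l)/2}F_l$. By \eqref{factor} and \eqref{outer},
\begin{equation}\label{outerres}
(1-\cP)\mathbf F^k\ \text{ contains only powers $t^{-a}$ with $a\ge1+k/2$.}
\end{equation}
Taylor expansion at $\eta=0$ commutes with $\cT$ and $\partial_\zeta$, hence with $\cP$. Up to order $t^{-k/2}$, it sends $\mathbf F^k$ to $\sum_{l<k}t^{-l/2}\Pi V_l+t^{-k/2}p_k$. Thus \eqref{outerres} yields
\[
\Pi S_k=(1-P_0)p_k=\Pi\cM(\sH p_k),
\]
that is, $S_k-\cM(\sH p_k)\in\cE\otimes\cR_k$. By Proposition \ref{wave}, the equation $\cM V_k=S_k$ has a solution in $\cA\otimes\cR_k$ for which $\Pi V_k-p_k$ is constant in $\zeta$. This constant belongs to $\cR_k$, and we prescribe it as $F_{k+1}(0)$.
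\end{proof}

\subsection{Truncation and the error term}

Give real values to the parameters $q_j$, and let $B_k=V_k-\sH\Pi V_k\in\cE[\ell]$. We set $v_N=0$ for $t<1$ and
\begin{equation}\label{vN}
v_N(t,z):=t^{-3/2}\sum_{k=0}^Nt^{-k/2}\Big(\sqrt t\,\sH(\zeta)F_k(\eta)+B_k(\zeta)\Big),\qquad t\ge1.
\end{equation}
This function is bounded and satisfies the bound imposed on $d$ in \eqref{apriori}. It depends only on the $q_j$ with $2j\le N$. By \eqref{match} and Taylor's formula for the $F_k$,
\begin{equation}\label{vNinner}
t^{3/2}v_N-V^N\prec t^{-N/2}(1+|\zeta|)^{N+1},\qquad V^N:=\sum_{k<N}t^{-k/2}V_k.
\end{equation}

\begin{lem}\label{residual}
For $N\ge1$, we have $v_N-\mu*G(v_N)\prec t^{-N/2}$.
\end{lem}

\begin{proof}
Let $L=\Lambda\ln t$, where $\Lambda$ is a large constant depending on $N$. Since $v_N$ is bounded, we may restrict the expectation defining $\mu*$ to $\Omega=\{T+|Y|\le L\}$, at a cost $O(t^{-N})$. On $\Omega$, the values of $\zeta$ at $(t,z)$ and at $(t-T,z-Y)$ differ by at most $L+1$. The restriction to $\Omega$ also changes each moment of $(T,Y)$ by $O(t^{-N})$. We distinguish three regions.

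If $\zeta\le-3L$, only the $B_k$ appear, and every term is $O(t^{-N})$.

If $\zeta\ge3L$, then $\sH=1$, while the $B_k$ and $\cN(v_N)$ are $O(t^{-N})$. What remains is the function $u=t^{-3/2}\mathbf F^N$, which satisfies $\partial_t^a\partial_z^bu\prec t^{-1-a-b/2}$. By Taylor's formula, $u-\E[u(t-T,z-Y);\Omega]$ agrees up to $O(t^{-N})$ with a long enough truncation of $t^{-3/2}(1-\cP)\mathbf F^N$. We conclude by \eqref{outerres}.

If $|\zeta|\le3L$, only points with $|\zeta|\le5L$ are involved. By \eqref{vNinner} and the Lipschitz bound on $G$, we may replace $v_N$ by $t^{-3/2}V^N$. At these points, every $U\in\cA$ satisfies $U\prec1$ and $e^{-\zeta}U\prec\phi$. Hence $e^{-\zeta}V^N-\phi\prec t^{-1/2}\phi$. In particular $e^{-\zeta}V^N$ stays in $[0,2w_*]$, where $g$ is smooth. So $G(V^N)$ equals the formal series $G(\mathbf V)$, truncated before the order $t^{-N/2}$, up to an error $\prec t^{-N/2}$. This truncation is a finite sum of terms $W=t^{-k/2}\ell^bU(\zeta)$ with $U\in\cA$. For each of them, Taylor's formula in $T$ gives
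\[
\E\big[(t^{-3/2}W)(t-T,z-Y);\Omega\big]-t^{-3/2}\sum_{a<N}\frac{(-1)^a}{a!}P_a\cT^aW\prec t^{-N}.
\]
We conclude by \eqref{inner}.
\end{proof}

\section{The final argument}\label{sec6}

\begin{proof}[Proof of Theorem \ref{general}]
{\bf Step 1: choice of the parameters.} If $\tilde v$ is zero or one of the functions $v_N$, then
\[
d=v-\tilde v,\qquad f=\cN(v)-\cN(\tilde v),\qquad r=h_1-\big(\tilde v-\mu*G(\tilde v)\big)
\]
satisfy \eqref{deq}, because $G$ is $1$-Lipschitz. They satisfy \eqref{apriori} by Lemma \ref{upper}, \eqref{Nbound} and $|f|\le2|d|$.

With $\tilde v=0$ and $j=0$, Proposition \ref{linear} gives $v-q_0\Phi_0\prec t^{-1-1/20}$. Since $v\ge0$, Lemma \ref{lower} shows that $q_0>0$. Let $x_\infty=\ln(q_0/A)$. Replacing $w(t,x)$ by $w(t,x+x_\infty)$ turns $v$ into $e^{-x_\infty}v(t,z+x_\infty)$. We may thus assume that $q_0=A$ and $x_\infty=0$.

We claim that $q_1,q_2,\dots$ can be chosen so that
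\begin{equation}\label{fit}
v-v_{2j}\prec t^{-j-1-1/20}\qquad\text{for every }j\in\N.
\end{equation}
This holds for $j=0$, since $v_0-A\Phi_0\prec t^{-3/2}$. Suppose that it holds for $j-1$. Let $\tilde v$ be the function $v_{2j+6}$ with parameters $(q_1,\dots,q_{j-1},0,0,\dots)$. By \eqref{vN}, $\tilde v-v_{2j-2}\prec t^{-j-1/2}$, so $d\prec t^{-j-1/20}$. By Lemma \ref{residual}, $r\prec t^{-j-3}$. Proposition \ref{linear} provides $q_j$ such that $v-\tilde v-q_j\Phi_j\prec t^{-j-1-1/20}$. With this value of $q_j$, the last assertion of Proposition \ref{formal} gives $v_{2j}-\tilde v-q_j\Phi_j\prec t^{-j-3/2}$. This proves \eqref{fit}.

\smallskip\noindent{\bf Step 2: the expansions.} We have $w=e^{-\zeta}t^{3/2}v$. Taking $j$ large in \eqref{fit} and using \eqref{vNinner}, we get, for all $N$ and $R$,
\begin{equation}\label{wexp}
w\big(t,c_*t-\tfrac32\ln t+\zeta\big)=\sum_{k\le N}t^{-k/2}e^{-\zeta}V_k(\zeta)+o(t^{-N/2}),\qquad\text{uniformly in }\zeta\ge-R.
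\end{equation}
Since $V_k$ has degree at most $k/2$ in $\ell$, $\mathbf W:=e^{-\zeta}\mathbf V$ is a formal power series in
\[
\sx=t^{-1/2},\qquad\sy=t^{-1}\ln t,
\]
with constant term $\phi$. Let $\zeta_m=\phi^{-1}(m)$. As $\phi'(\zeta_m)\ne0$, there is a unique series $\mathbf a=\sum_{(j,k)\ne(0,0)}a_{j,k}\sx^j\sy^k$ such that $\mathbf W(\zeta_m+\mathbf a)=m$.

The case $N=0$ of \eqref{wexp} shows that $X_m(t)-c_*t+\frac32\ln t\to\zeta_m$. Near $\zeta_m$, the derivative of the sum in \eqref{wexp} is at most $-c$. By the implicit function theorem, this sum takes the value $m$ at a point that depends smoothly on $(\sx,\sy)$, and $X_m(t)-c_*t+\frac32\ln t$ is within $o(t^{-N/2})$ of that point. This proves \eqref{expansion} for $X_m$. Inserting it into \eqref{wexp}, we see that $w(t,X_m(t)+x)$ has the asymptotic series $\mathbf W(\zeta_m+x+\mathbf a)$, uniformly in $x\ge-R$.

\smallskip\noindent{\bf Step 3: universality.} Since $\partial_t\sx=-\sx^3/2$ and $\partial_t\sy=\sx^4-\sx^2\sy$, the operator $\cT$ takes its values in the ideal $(\sx^2)$. Modulo $\sx^2$, equation \eqref{inner} is therefore the wave equation $\mathbf W=\E[e^{-Y}g(\mathbf W(\cdot-Y))]$. This equation is translation invariant, so $\mathbf W(\cdot+\mathbf a)$ also solves it modulo $\sx^2$.

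Suppose that $\mathbf W(\cdot+\mathbf a)-\phi$ contains a nonzero term $Z(\zeta)\sx^j\sy^k$ with $j\le1$, and choose one with $j+k$ minimal. Then $e^\zeta Z\in\cA$ and $\cM(e^\zeta Z)=0$, so $Z$ is a multiple of $\phi'$. But $Z(\zeta_m)=0$, so $Z=0$, a contradiction. This proves \eqref{profile}, and also
\begin{equation}\label{modulo}
\mathbf W\equiv\phi(\cdot-\mathbf a)\pmod{\sx^2}.
\end{equation}
Relation \eqref{modulo} determines $\mathbf a$ modulo $\sx^2$ from $\mathbf W$ modulo $\sx^2$. The latter involves neither $m$ nor the $q_j$. Indeed, a term $t^{-k/2}\ell^b=\sx^{k-2b}\sy^b$ that carries some $q_j$ has $b+1\le k/2$. Hence the coefficients of $\mathbf a$ with $j\le1$ depend only on $J$ and $g$.

\smallskip\noindent{\bf Step 4: the first two coefficients.} By \eqref{modulo}, $V_1=-a_{1,0}e^\zeta\phi'$ and $\partial_\ell V_2=-a_{0,1}e^\zeta\phi'$. Also $\Pi(-e^\zeta\phi')=A(\zeta-1)$. We divide all the $F_k$ by $A$. By construction, $\partial_\ell F_2$ is a multiple of $\varphi_1$. So \eqref{match} gives
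\begin{equation}\label{data}
F_1(0)=0,\qquad F_1'(0)=-F_2(0)=a_{1,0},\qquad\partial_\ell F_2=a_{0,1}\varphi_1.
\end{equation}
Let $\su_\nu(\eta)=2^{-\nu/2}e^{-\eta^2/8}\mathsf D_\nu(\eta/\sqrt2)$, where $\mathsf D_\nu$ is the parabolic cylinder function \cite[Chapter 12]{NIST}, and let $\dot\su_\nu=\partial_\nu\su_\nu$. These functions belong to $\cF$, and
\[
\su_0=e^{-\eta^2/4},\qquad\su_\nu'=-\su_{\nu+1},\qquad\cL\su_\nu=\frac{\nu-1}2\su_\nu,\qquad\su_\nu(0)=\frac{\sqrt\pi}{\Gamma(\frac{1-\nu}2)}.
\]
In particular, $(\cL-\frac12)\dot\su_2=\frac12\su_2$, $\int_0^\infty\su_\nu=\su_{\nu-1}(0)$ and $\int_0^\infty\eta^2\su_\nu=2\su_{\nu-3}(0)$. Since $\varphi_0=2\su_1$, equation \eqref{outer} for $k=1$ is $(\cL-\frac12)F_1=3\su_2-2\lambda_3\su_4$. Its solution in $\cF_0$ is
\[
F_1=6\dot\su_2-3\frac{\Gamma'}\Gamma\Big(-\frac12\Big)\su_2-\lambda_3(2\su_4+3\su_2).
\]
We have $\dot\su_3(0)=-\dot\su_1(0)=\sqrt\pi/2$ and $\frac{\Gamma'}\Gamma(1)-\frac{\Gamma'}\Gamma(-\frac12)=2\ln2-2$. It follows that
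\[
a_{1,0}=F_1'(0)=\int_0^\infty F_1=-3\sqrt\pi,\qquad\int_0^\infty\eta^2F_1=6\sqrt\pi\,(2\ln2-2-\lambda_3).
\]
For $k=2$, equation \eqref{outer} is
\[
a_{0,1}\varphi_1+(\cL-1)F_2=-\tfrac32F_1'+\lambda_3F_1'''+\lambda_4\varphi_0^{(4)}.
\]
As in \cite{G1}, we integrate it over $\R_+$ against $p=\eta^3-6\eta$. Integration by parts and \eqref{data} give
\begin{gather*}
\int p\,\varphi_1=-8\sqrt\pi,\qquad\int p\,(\cL-1)F_2=6F_2(0)=18\sqrt\pi,\qquad\int p\,\varphi_0^{(4)}=0,\\
\int pF_1'=6\int F_1-3\int\eta^2F_1=-18\sqrt\pi\,(2\ln2-1-\lambda_3),\qquad\int pF_1'''=-6F_1'(0)-6\int F_1=36\sqrt\pi.
\end{gather*}
Thus $-8a_{0,1}+18=54\ln2-27+9\lambda_3$. By \eqref{lambda},
\[
a_{0,1}=\tfrac98(5-6\ln2-\lambda_3)=\tfrac18\big(54-54\ln2+\tfrac32c'''(1)\big).
\]
Finally we undo \eqref{scaling}. This changes $\ln t$ by a constant, multiplies $\sx$ by a constant, and replaces $\sy$ by a combination of $\sy$ and $\sx^2$. The form of the expansions and the universality are preserved, and the two values just found become \eqref{coefs}.
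\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g(s)=1-e^{-s}$ and $w(t,x)=\int_0^{i_\dagger}\omega(i)\K*\varrho(t,i,x)\,\md i$. Along characteristics, $\varrho(t,i,x)$ equals $\varrho_0(i-t,x)$ for $t\le i$ and $\S_0g(w(t-i,x))$ for $t>i$. Hence $w$ solves \eqref{DT}, with $J=\S_0\omega(s)\K(y)\,\md s\,\md y$ and $h$ given by \eqref{hmodel}.

Hypothesis (H1) follows from (i), (ii) and $c_*>0$. The function $\K(y)e^{\alpha_*y}$ has moments of all orders. By (iii), $e^{\alpha_*x}h$ therefore decreases faster than any power of $|x|$, uniformly in $t$, and (H3) follows. We have $\chi_*=g(\phi)$. Since $w$ is continuous in $x$, $E_m(t)=X_{m'}(t-i_0)$ with $m'=g^{-1}(m/\S_0)$. Replacing $t$ by $t-i_0$ changes $\ln t$, $\sx$ and $\sy$ by series in the ideal $(\sx^2)$. Theorem \ref{general} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We keep the notation of the last proof. Theorem \ref{general} gives
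\begin{equation}\label{ahead}
u(t,x):=w(t,x)-\phi(x-\sigma(t))=O(1/t)\qquad\text{uniformly in }x\ge\sigma(t)-R,
\end{equation}
for each $R$. It remains to control the region behind the front.

\smallskip\noindent{\bf Step 1: a lower bound.} For $s>0$, the function $w(s+t,x-\sigma(s))$, $t>0$, solves \eqref{DT} with a source at least equal to
\[
\int_{\{s'\ge t\}}g\big(w(s+t-s',x-y-\sigma(s))\big)\,J(\md s',\md y).
\]
Theorem \ref{general} also applies to $w(t,-x)$. So there is $\eps>0$ such that, for all large $s$, this source is at least $h_0=\eps\mathbf 1_{(0,\eps]\times[-1,1]}$. We apply Theorem \ref{general} to the source $h_0$ and use monotonicity. For some $s_0$, this gives
\[
w\big(s+t,\sigma(t)-\sigma(s)\big)\ge c>0\qquad\text{for all }s,t\ge s_0.
\]
Varying $s$ with $s+t$ fixed, we find that $w\ge c$ on $\Omega_R:=\{t\ge R,\ |x|\le\sigma(t)-R\}$ for $R$ large.

\smallskip\noindent{\bf Step 2: convergence.} Let $w^-=\lim_{R\to\infty}\inf_{\Omega_R}w>0$ and $w^+=\lim_{R\to\infty}\sup_{\Omega_R}w$. Since $h\to0$ uniformly as $t\to\infty$, Fatou's lemma gives $w^-\ge\mathscr R_0g(w^-)$ and $w^+\le\mathscr R_0g(w^+)$. Hence $w^-=w^+=w_*$. Together with \eqref{ahead}, this shows that $u\to0$ uniformly in $x\ge0$.

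\smallskip\noindent{\bf Step 3: the rate.} Under the additional assumptions, $J$ has compact support, $h=0$ for large $t$, and $\phi'$ is bounded. Moreover, $\sigma(t)-\sigma(t-s)=c_*s+O(1/t)$ for bounded $s$. Fix $\vartheta\in(\mathscr R_0g'(w_*),1)$. By Step 2, for $R$ large,
\[
|u(t,x)|\le\vartheta\sup_{(s,y)\in\operatorname{spt}J}|u(t-s,x-y)|+C/t\qquad\text{on }\Omega_R.
\]
Starting from a point with $x\ge0$, we iterate this inequality $\lfloor\sqrt t\rfloor$ times, stopping whenever \eqref{ahead} applies. The left boundary of $\Omega_R$ is never reached. Thus $|u|\le C/t+C\vartheta^{\sqrt t}$ for $x\ge0$.

Both assertions now follow from $\varrho(t,i,x)=\S_0g(w(t-i,x))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kpp}]
Take $\kappa>-f'(1)$. Set $g(u)=(\kappa u+f(u))/(\kappa+f'(0))$ on $[0,1]$, and extend $g$ so that (H2) holds. Let $p_s$ be the convolution kernel of $e^{s\mathcal D}$. By Duhamel's formula, $u$ solves \eqref{DT} with
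\[
J=(\kappa+f'(0))e^{-\kappa s}p_s(\md y)\,\md s,\qquad h=e^{-\kappa t}p_t*u_0.
\]
Here $D_c(\alpha)=(\kappa+f'(0))/(\kappa+\alpha c-\Theta(\alpha))-1$, so (H1) holds, and $w_*=1$. Finally,
\[
e^{\alpha_*(x-c_*t)}h=e^{-(\kappa+f'(0))t}\,\tilde p_t*(e^{\alpha_*\cdot}u_0),
\]
where $\tilde p_t=e^{\alpha_*y-\Theta(\alpha_*)t}p_t$ is a probability measure whose moments grow polynomially in $t$. This gives (H3).
\end{proof}

\begin{rmk}
Theorem \ref{general} also describes the susceptible and infected densities $S$ and $I$ of the Kermack-McKendrick system \cite[(1.1)]{FRZ1}, as anticipated in \cite[Remark 1.2]{FRZ2}. Take $S(0,\cdot)=\S_0$, and let $\omega$, $\K$ and $\varrho_0:=I(0,\cdot,\cdot)/\pi$ be as in \cite{FRZ2}. With $h$ given by \eqref{hmodel}, the function $w=\ln(\S_0/S)$ satisfies
\[
\partial_tw=\int_0^t\omega(i)\,\K*(-\partial_tS)(t-i,\cdot)\,\md i+h.
\]
After integration, $w$ solves \eqref{DT} with the source $\int_0^th$, which is bounded and compactly supported in $x$. Hence $S(t,\sigma(t)+x)\to\S_0(1-\chi_*(x))$, uniformly in $x\ge-R$, for a suitable $x_\infty$. Since $-\partial_tS\ge0$ has time integral at most $\S_0$, the identity above shows that $\partial_tw$ is bounded. As $\omega$ has bounded variation, $\partial_tw$ is then Lipschitz in $t$ for $t>i_\dagger$. We may thus pass to the limit in difference quotients of $S$. From $I(t,i,x)=-\pi(i)\partial_tS(t-i,x)$, we obtain $I(t,i,\sigma(t)+x)\to-\S_0c_*\pi(i)\chi_*'(x+c_*i)$.
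\end{rmk}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{wave}]
Step 1 is the usual monotone iteration, as in \cite{D1,FRZ1}. Step 4 follows the Laplace transform method of \cite{DK}. We write $P=P_0$ and $\psi(\zeta)=\min(1,e^{-\delta\zeta/2})$. As $\zeta\to+\infty$, $P\psi/\psi\to\E e^{\delta Y/2}>1$. So there is $\zeta_0>0$ such that
\begin{equation}\label{A1}
P\psi\ge(1+c)\psi,\qquad P\zeta_+-\zeta_+=\E(Y-\zeta)_+\le Ce^{-\delta\zeta}\qquad\text{for }\zeta\ge\zeta_0.
\end{equation}

\noindent{\bf Step 1: existence.} For $M$ large, let
\[
\overline V=\min(w_*e^\zeta,\ \zeta_++M-\psi),\qquad\underline V=(\zeta-M+\psi)_+.
\]
Then $\underline V\le\overline V$, and $e^{-\zeta}\overline V$ is nonincreasing. The function $w_*e^\zeta$ is a fixed point of $PG$. Where $\overline V<w_*e^\zeta$, the variable $\zeta$ is large. Hence \eqref{A1} gives $PG(\overline V)\le\overline V$ on $\R$. Since $\underline V\le\zeta_+$, we have $P\cN(\underline V)\le Ce^{-\delta\zeta}$, with $C$ independent of $M$. Where $\underline V>0$, we have $\zeta>M-1$, and so $PG(\underline V)\ge\underline V+c\psi-Ce^{-\delta\zeta}\ge\underline V$.

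The iterates of $\overline V$ under $PG$ therefore decrease to a fixed point $V_0\ge\underline V$. The function $\phi=e^{-\zeta}V_0$ is positive and nonincreasing, and $\phi=\E[e^{-Y}g(\phi(\cdot-Y))]$. By dominated convergence, $\phi(-\infty)=w_*$.

\smallskip\noindent{\bf Step 2: linear estimates.} Let $\cX^n$ be the space of functions whose distributional derivatives of order at most $n$ are $O(\min(e^{\theta\zeta},\psi))$ for every $\theta\in(0,1)$. Define $\cY^n$ in the same way, with $1$ in place of $\psi$. The function $\bar a=g'(\phi(\cdot+1))$ is nondecreasing and less than $1$. For measurable $0\le a\le\bar a$, set $\cM_aU=U-P(aU)$.

This operator is injective on $L^\infty$. Indeed, if $\cM_aU=0$, then $|U(\zeta)|\le\|U\|_\infty\E\prod_{k=1}^n\bar a(\zeta-Y_k)$ a.e. This tends to $0$, because almost surely $Y_k\ge0$ infinitely often.

Let $Z_1=M_1-\psi$. By \eqref{A1}, and since $P(1-\bar a)$ is positive and nonincreasing,
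\[
\cM_{\bar a}Z_1=P\psi-\psi+P\big((1-\bar a)Z_1\big)\ge c\psi\qquad\text{on }\R
\]
for $M_1$ large. For $\theta\in(0,1)$,
\[
\lim_{\zeta\to-\infty}e^{-\theta\zeta}\cM_{\bar a}e^{\theta\zeta}=1-g'(w_*)\E e^{-\theta Y}\ge1-\mathscr R_0g'(w_*)>0.
\]
So, for $M_2$ large, $Z=\min(Z_1,M_2e^{\theta\zeta})$ satisfies $\cM_aZ\ge c\min(e^{\theta\zeta},\psi)$ on $\R$. For $f\in\cX^0$, the Neumann series for $\cM_a^{-1}f$ thus converges and is $O(Z)$. Hence $\cM_a^{-1}:\cX^0\to\cY^0$ is bounded, uniformly in $a$.

Call $a$ \emph{$n$-regular} if the derivatives of $1-a$ of orders $0,\dots,n$ are $O(e^{-\theta\zeta})$ on $\R$ for every $\theta\in(0,1)$. In that case $\cM_a^{-1}:\cX^n\to\cY^n$ is bounded, with constants depending only on these bounds. To see it for $n=1$, let $\Delta U=(U(\cdot+s)-U)/s$ with $0<s\le1$. If $\cM_aU=f$, then
\[
\cM_a\Delta U=\Delta f+P\big((\Delta a)\,U(\cdot+s)\big).
\]
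The right-hand side is bounded in $\cX^0$ uniformly in $s$, so $U'\in\cY^0$. The general case follows by induction from $\cM_aU'=f'+P(a'U)$.

\smallskip\noindent{\bf Step 3: regularity of the wave.} By Step 1, $V_0-\zeta\sH\in\cY^0$. Suppose that it belongs to $\cY^n$. For $0<s\le1$, set
\[
U_s=e^\zeta\,\frac{\phi-\phi(\cdot+s)}{1-e^{-s}},\qquad a_s=\int_0^1g'\big(\beta\phi+(1-\beta)\phi(\cdot+s)\big)\,\md\beta\le\bar a.
\]
Then $\cM_{a_s}U_s=0$, $U_s-\zeta\sH\in L^\infty$, and the $a_s$ are uniformly $n$-regular. The functions
\[
\cM_{a_s}(\zeta\sH)=(1-P)(\zeta\sH)+P\big((1-a_s)\zeta\sH\big)
\]
are bounded in $\cX^n$. By Step 2, the functions $U_s-\zeta\sH$ are bounded in $\cY^n$. As $s\to0$, $U_s\to V_0-V_0'$ in the sense of distributions. Hence $V_0-\zeta\sH\in\cY^{n+1}$. By induction, and since $\phi$ is monotone, $\phi$ is smooth and $V_0$ is tempered.

\smallskip\noindent{\bf Step 4: behavior at $+\infty$.} We claim that a bounded tempered function $U$ with $f:=(1-P)U\in\cE$ belongs to $\R\sH\oplus\cE$. The transform $\hat f(\xi)=\int e^{-\xi\zeta}f(\zeta)\,\md\zeta$ is holomorphic for $-\delta<\mathrm{Re}\,\xi<1$ and decreases rapidly in vertical directions. For $0<\mathrm{Re}\,\xi<\delta$, we have $\hat U=\hat f/(1-\E e^{-\xi Y})$. We move the line of integration in the inversion formula to $\mathrm{Re}\,\xi=\theta\in(-\delta,0)$. By the choice of $\delta$, the only pole crossed is $0$, and its order is at most two. So $U$ is an affine function plus a remainder which is $O(e^{\theta\zeta})$ with all its derivatives. The affine function is constant because $U$ is bounded. This proves the claim.

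By \eqref{commute} and \eqref{product}, the claim applies to $V_0-\zeta\sH$. Thus $V_0\in\cA$ and $\Pi V_0=\zeta+\kappa$ for some $\kappa$. It also applies to $\cM^{-1}f$ for $f\in\cE$, which is bounded and tempered by Step 2. Since $\Pi\cM=(1-P)\Pi$ on $\cA$, the operator $\cM$ maps $\R\sH\oplus\cE$ into $\cE$, and it is therefore a bijection. Replacing $\phi$ by $\phi(\cdot-\kappa)$ preserves this property and gives $\Pi V_0=A\zeta$ with $A=e^\kappa$.

\smallskip\noindent{\bf Conclusion.} The function $U=-e^\zeta\phi'\ge0$ satisfies $\cM U=0$ and $\Pi U=A(\zeta-1)$. The support of the law of $Y$ contains some $y<0$, and $g'(\phi)>0$. If $U$ vanished at a point $\zeta$, it would vanish at $\zeta-ny$ for all $n$, which is impossible. Hence $\phi'<0$. Finally, if $V\in\cA$ and $\cM V=0$, then $(1-P)\Pi V=0$, so $\Pi V$ is affine. Subtracting a multiple of $U$, we get an element of $\R\sH\oplus\cE$ in the kernel of $\cM$, which must be zero.
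\end{proof}

\end{document}
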